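\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\K}{\mathcal{K}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The solution set of fractional KPZ equations]
{Fractional KPZ equations with Hardy potential: the exact threshold and a sharp $h$-principle}
\author{Claude}
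\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the set of positive weak solutions of
$$
(-\Delta)^s u=\lambda\frac{u}{|x|^{2s}}+|\n u|^p+\mu f\ \text{ in }\Om,\qquad u=0\ \text{ in }\R^N\setminus\Om,
$$
where $\frac12<s\le1$, $\lambda\ge0$ and $f$ is a non-negative finite measure. Let $\mu^*$ be the supremum of the $\mu$ for which a supersolution exists.
\begin{itemize}
\item For $\mu<\mu^*$, the solutions are dense among the supersolutions if and only if $p\ge\frac{N}{N-2s+1}$. In that range a generic supersolution solves the equation.
\item For such $p$ and bounded $f$, the solutions in $W^{1,q}_{loc}(\Om\setminus\{0\})$, $q>p$, are still dense if and only if $q<\frac{N(p-1)}{2s-1}$.
\item For $s<1$, $\lambda>0$, $p<2s$ and bounded $f$, we give a variational formula for $\mu^*$, and we show that at $\mu=\mu^*$ there is exactly one solution.
\end{itemize}
\end{abstract}
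\maketitle

\section{Introduction}
We consider the stationary Kardar--Parisi--Zhang problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
(-\Delta)^s u&=&\lambda\dfrac{u}{|x|^{2s}}+|\n u|^p+\mu f&\text{ in }\Om,\\
u&>&0&\text{ in }\Om,\\
u&=&0&\text{ in }\R^N\setminus\Om.
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\R^N$ is a bounded $C^2$ domain with $0\in\Om$, $\frac12<s\le1$, $N>2s$, $\lambda\ge0$, $p>1$, $\mu>0$, and $f\neq0$ is a non-negative finite measure. For $s<1$,
$$(-\Delta)^su(x)=a_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy$$
is the operator with symbol $|\xi|^{2s}$. We put
$$\Om_0=\Om\setminus\{0\},\qquad p'=\frac p{p-1},\qquad p_*=\frac N{N-2s+1},\qquad q_*=\frac{N(p-1)}{2s-1}.$$

For $s<1$ and $\lambda>0$ below the Hardy constant, Abdellaoui, Peral, Primo and Soria \cite{APPS} found an exponent $p_+(\lambda,s)\in(p_*,2s)$ such that \eqref{P} has no solution if $p>p_+$, and has one if $p<p_+$, $f$ is bounded and $\mu$ is small. The case $\lambda=0$ is treated in \cite{CV,AP}, and uniqueness for $p<p_*$ is proved in \cite{AP}. For $s=1$ and $\lambda=0$, capacitary conditions for solvability, sharp up to constants, go back to \cite{HMV}. These works leave two basic questions open: for exactly which $\mu$ is there a solution, and what does the set of all solutions look like?

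The second question has an answer when $s=1$, $p=2$ and $\lambda=0$. The Hopf--Cole change of variable then makes the equation linear, and Abdellaoui, Dall'Aglio and Peral \cite{ADP} showed that the solutions correspond to measures carried by sets of zero capacity. As is stressed in \cite{AP}, no such change of variable is known for $s<1$. For $s=1$ and $p\ne2$, solutions with one singular point have been built by perturbing radial ones, see \cite{AC}. For the Lane--Emden equation, solutions with prescribed singular set are due to Pacard \cite{Pa} and Chen and Lin \cite{CL}.

We address both questions. Let $\So_\mu$ be the set of weak solutions of \eqref{P}, in the sense of \cite{APPS}, and let $\K_\mu$ be the convex set of weak supersolutions; see Definition \ref{def}. We give $\K_\mu$ the topology of narrow convergence of the measures $(-\Delta)^su$. It is completely metrizable, and convergence in it implies convergence in $W^{1,r}_0(\Om)$ for all $r<p_*$. Set
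$$\mu^*=\sup\{\mu\ge0:\ \K_\mu\neq\emptyset\}.$$
A \emph{test pair} $(\varphi,J)$ consists of $0\le\varphi\in C^\infty_c(\Om)$ and a smooth vector field $J$ with compact support in $\{\varphi>0\}$. Its cost is
$$\mathcal E(\varphi,J)=(p-1)\,p^{-p'}\int_\Om|J|^{p'}\varphi^{1-p'}dx.$$

\begin{Theorem}\label{T1}
Let $s<1$, $1<p<2s$, $\lambda>0$ and $f\in L^\infty(\Om)$. Then
\begin{equation}\label{formula}
\mu^*=\inf\Big\{\mathcal E(\varphi,J):\ \int_\Om f\varphi=1,\quad(-\Delta)^s\varphi+\dv J\le\lambda\frac{\varphi}{|x|^{2s}}\text{ in }\Om_0\Big\}<\infty,
\end{equation}
the infimum being over test pairs. For $0<\mu\le\mu^*$ problem \eqref{P} has a minimal solution, which belongs to $C^1(\Om_0)$. For $\mu=\mu^*>0$ there is no other solution or supersolution.
\end{Theorem}

The radial supersolution of \cite{APPS} shows that $\mu^*>0$ when $p<p_+(\lambda,s)$. The finiteness of $\mu^*$ is caused by the Hardy term alone, since for $\lambda=0$ there is a solution for every $\mu$ (Lemma \ref{bdd}). Our main results concern the range $\mu<\mu^*$.

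\begin{Theorem}\label{T2}
Let $\frac12<s\le1$, $\lambda\ge0$ and $0<\mu<\mu^*$.
\begin{enumerate}
\item If $p<p_*$, then $\So_\mu$ is closed and nowhere dense in $\K_\mu$.
\item If $p\ge p_*$, then $\So_\mu$ is a dense $G_\delta$ subset of $\K_\mu$. Moreover, for $u$ in a residual subset, $\n u\notin L^q(B)$ for every ball $B\subset\Om$ and every $q>p$. If also $p\le2s$, these $u$ are unbounded on every ball.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T3}
Assume in addition that $f\in L^\infty(\Om)$ and $p\ge p_*$.
\begin{enumerate}
\item Every $u\in\K_\mu$ is a limit of solutions $v$ which are $C^1$ in $\Om_0$ outside a locally finite set, and satisfy $|\n v(x)|\le C_a|x-a|^{-N/q_*}$ near each point $a$ of that set. In particular $\So_\mu\cap W^{1,q}_{loc}(\Om_0)$ is dense in $\K_\mu$ for $q<q_*$.
\item If $q\ge q_*$ and $q>p$, then $\So_\mu\cap W^{1,q}_{loc}(\Om_0)=\So_\mu\cap C^1(\Om_0)$, and this set is closed and nowhere dense in $\K_\mu$.
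\end{enumerate}
\end{Theorem}

Thus, for $p\ge p_*$, a profile produced by adding any source $\nu\ge0$ to the equation can be approximated by profiles that need no added source. This is an $h$-principle, and it breaks down precisely between $\n u\in L^{q_*,\infty}_{loc}$ and $\n u\in L^{q_*}_{loc}$ when $p>p_*$. Theorem \ref{T2} is also an existence theorem: for every $p\ge p_*$ and every measure $f$, a supersolution for $\bar\mu$ yields uncountably many solutions for each $\mu<\bar\mu$. The passage from supersolutions to solutions is studied for $s=1$ in \cite{AlP}, and it is pointed out in \cite{AP} that monotone approximation gives only a supersolution when $p\ge2s$. To our knowledge Theorems \ref{T2} and \ref{T3} are new even for $-\Delta u=|\n u|^p+\mu f$ with $p\neq2$. We make no claim about $\mu=\mu^*$ outside the hypotheses of Theorem \ref{T1}.

The Baire category scheme is the one familiar from differential inclusions \cite{DS}. Here the defect of a supersolution is removed by concentration instead of oscillation. We gather it into small cores, and the term $|\n u|^p$ around each core absorbs a fixed fraction of its mass. This is possible exactly when the gradient of the fundamental solution is not in $L^p_{loc}$, that is, when $p\ge p_*$. Theorem \ref{T3} requires a different construction, because generic solutions have no extra integrability. Formula \eqref{formula} is in the spirit of the duality criterion of Baras and Pierre \cite{BP}, and the uniqueness at $\mu^*$ is an analogue of a theorem of Martel \cite{Ma} for semilinear equations.

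Section \ref{S2} contains the functional setting and some tools. In Section \ref{S3} we prove a priori estimates and the two negative results, Theorem \ref{T2}(1) and Theorem \ref{T3}(2). Theorem \ref{T1} is proved in Section \ref{S4}, Theorem \ref{T2}(2) in Section \ref{S5}, and Theorem \ref{T3}(1) in the last section.

\section{Preliminary results}\label{S2}
We write
$$L=(-\Delta)^s,\quad V=\lambda|x|^{-2s},\quad\g=2s-1,\quad\delta(x)=\dist(x,\partial\Om),\quad Z[w]=|w|+|\n w|.$$
Functions on $\Om$ are extended by zero. We denote by $\M$ the maximal operator, by $\eta_n$ standard mollifiers and by $\|\s\|$ the total variation of a measure. The notation $\s_n\rightharpoonup\s$ means convergence in distributions with $\|\s_n\|$ bounded. Let $\Gamma\s=c_{N,s}|x|^{2s-N}*\s$, so that $L\Gamma\s=\s$, and let $I\s=|x|^{\g-N}*\s$. Then $|\n\Gamma\s|\le CI|\s|$.

Let $G$ be the Green operator of $L$ in $\Om$. We use the following facts.
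\begin{enumerate}
\item[(G1)] $G$ maps finite measures compactly into $W^{1,r}_0(\Om)$ for $1\le r<p_*$ (see \cite{CV,AP}; this is classical for $s=1$). Hence $\s_n\rightharpoonup\s$ implies $G\s_n\to G\s$ in these spaces.
\item[(G2)] Let $u\in L^1(\Om)$ with $Lu=\s\ge0$ in $\Om$, and let $S\Subset\Om$ be open. Then $\s(S)\le C\|u\|_{L^1}$. The function $u-\Gamma[\one_S\s]$ is $L$-harmonic in $S$, so its $C^1$ norm on a compact subset of $S$ is at most $C\|u\|_{L^1}$.
\end{enumerate}
Let $X$ be the space of functions $u=G\s$, with $\s=Lu$ a finite signed measure on $\Om$, and set
$$\|u\|_X=\|u\|_{L^1}+\Big|\int_\Om Lu\Big|.$$
By mollification, $X$ contains every $w\in L^1$ with compact support in $\Om$ for which $Lw$ is a finite measure.

\begin{Definition}\label{def}
For $u\in X$ put $F(u)=Vu_++|\n u|^p+\mu f$. We say that $u\in\K_\mu$ if the \emph{defect} $\nu_u=Lu-F(u)$ is a non-negative measure, and that $u\in\So_\mu$ if $\nu_u=0$. We write $\D(u)=\nu_u(\Om)$. A supersolution is \emph{strict} if $\nu_u\ge t(1+|\n u|^p)$ for some $t>0$.
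\end{Definition}

Every $u\in\K_\mu$ is positive, lies in $W^{1,p}_0(\Om)$ and has $Vu\in L^1$. So $\So_\mu$ is the class of solutions used in \cite{APPS}.

\begin{Lemma}\label{basic}
The set $\K_\mu$ is convex and completely metrizable in the topology of $\|\cdot\|_X$, and $\D$ is upper semicontinuous on it. If $u\in\K_\mu$ and $S\Subset\Om$, then $I[\one_SLu]\in L^p_{loc}(\R^N)$. The measure $Lu$ has no atoms if $p\ge p_*$, and has no atom at $0$ if $\lambda>0$.
\end{Lemma}
\begin{proof}
Convexity follows from that of $F$. By (G1), on $\{Lu\ge0\}$ convergence in $X$ is the same as narrow convergence of $Lu$. The narrow topology on finite non-negative measures is completely metrizable. By (G1) and Fatou's lemma, $\K_\mu$ is closed and $\D$ is upper semicontinuous.

Since $u\in W^{1,p}(\R^N)$, the measure $\chi Lu$ belongs to the Bessel space $H^{-\g,p}$ for $0\le\chi\in C_c^\infty(\Om)$. The Bessel kernel of order $\g$ is locally comparable to $|x|^{\g-N}$, so $I[\one_SLu]\in L^p_{loc}$. This excludes atoms if $p\ge p_*$. An atom at $0$ gives $u\ge c|x|^{2s-N}$ near $0$, which contradicts $Vu\in L^1$ if $\lambda>0$.
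\end{proof}

Our perturbations will be supported away from the pole and the boundary. If $w$ is supported in a given compact subset of $\Om_0$ and $\tau>0$, Young's inequality gives
\begin{equation}\label{young}
F(u+w)-F(u)+|\n w|^p\le\tau(1+|\n u|^p)+C_\tau Z[w]^p.
\end{equation}

\begin{Lemma}\label{loc}
Let $S\subset\Om_0$ be compact and let $\chi\in C_c^\infty(\Om_0)$ equal $1$ near $S$. For a signed measure $\zeta$ on $S$ put $P\zeta=\chi\Gamma\zeta$. Then $P\zeta\in X$, $Z[P\zeta]\le CI|\zeta|$ and $|LP\zeta-\zeta|\le C\|\zeta\|$. Along a sequence $\zeta\rightharpoonup0$ the following hold.
\begin{enumerate}
\item[(a)] $LP\zeta-\zeta\to0$ uniformly in $\Om$, $\|P\zeta\|_X\to0$, and $Z[P\zeta]\to0$ uniformly at any fixed positive distance from the supports.
\item[(b)] Suppose that $\zeta=g+\sum_j\s_j$, where $|g|\le M$, $\s_j\ge0$ is supported in $\overline B_{h/4}(a_j)$, $\|\s_j\|\le Mh^N$ and $|a_i-a_j|\ge h$ for $i\neq j$. Let $M$ be fixed and $h\to0$. Then, uniformly, $Z[P\zeta-\Gamma\s_j]\to0$ in $B_{h/2}(a_j)$ and $Z[P\zeta]\to0$ outside these balls.
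\end{enumerate}
\end{Lemma}
\begin{proof}
We have $LP\zeta-\zeta=-L[(1-\chi)\Gamma\zeta]=\int e(\cdot,y)\,d\zeta(y)$ with a smooth kernel $e$. This gives everything except (b). For (b), split the kernels of $\Gamma$ and $\n\Gamma$ by a smooth cut-off at distance $r$. For fixed $r$ the outer parts, applied to $\zeta$, tend to $0$ uniformly. If $|x-a_j|\ge h/2$, then
$$I\s_j(x)\le CM\int_{B_{h/4}(a_j)}|x-y|^{\g-N}dy.$$
So the inner parts applied to $g$ and to all such $\s_j$ contribute at most $CM(r+h)^\g$. Let $h\to0$ and then $r\to0$.
\end{proof}

The next lemma spreads a defect from a set of positive measure over the whole domain.

\begin{Lemma}\label{spread}
Let $s<1$ and let $E\subset\Om$ be compact with $|E|>0$. There are $c,C>0$ such that, for all large $\Lambda$, some Lipschitz function $U\in X$ satisfies
$$0\le U\le1,\qquad LU\le\Lambda\one_E-\Lambda U^{1/2}-c,\qquad|\n U|\le C\Lambda^{1/(2s)}U^{1/2}\quad\text{in }\Om.$$
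\end{Lemma}
\begin{proof}
Let $W=\Lambda\int_0^\infty e^{-\Lambda t}e^{-tL}\one_E\,dt$ in $\R^N$. Then $0\le W\le1$ and $LW=\Lambda(\one_E-W)$. Since $2s>1$, also $|\n W|\le C\Lambda^{1/(2s)}$. As $\Lambda\to\infty$, $W\to\one_E$ in $L^1$ and $W\to0$ uniformly away from $E$. Put $\Phi(r)=(r-\frac12)_+^2$ and $U=\Phi(W)$, which has compact support in $\Om$. We have
$$LU=\Phi'(W)LW-a_{N,s}\int\frac{\Phi(W(y))-\Phi(W(x))-\Phi'(W(x))(W(y)-W(x))}{|x-y|^{N+2s}}\,dy.$$
The first term is at most $\Lambda\one_E-\Lambda U^{1/2}$, and the numerator in the integral is non-negative. If $W(x)\ge\frac34$, the numerator is at least $\frac1{16}$ for $y\notin\Om$. If $W(x)<\frac34$, it is at least $\frac1{64}$ on $\{W\ge\frac78\}$, a subset of $\Om$ of measure at least $|E|/2$.
\end{proof}

\begin{Proposition}\label{strict}
If $0<\mu<\mu^*$, the strict supersolutions are dense in $\K_\mu$.
\end{Proposition}
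\begin{proof}
Take $\bar u\in\K_{\bar\mu}$ with $\bar\mu>\mu$ and put $u_1=(\mu/\bar\mu)\bar u$. Then $\nu_{u_1}\ge3a|\n u_1|^p$ for some $a>0$. Choose a compact set $E$ of positive measure on which $|\n u_1|$ is bounded below. There are $k>0$ and a Lipschitz function $0\le U\in X$ with $LU\le k\one_E-1$. For $s<1$ this follows from Lemma \ref{spread}. For $s=1$ take $U=G[k\one_E-1]$, which is non-negative for large $k$ by Hopf's lemma. For small $\e$ the function $u_0=u_1-\e U$ satisfies
$$\nu_{u_0}\ge2a|\n u_1|^p-\e k\one_E+\e-C\e^p\ge a|\n u_1|^p+\e/2.$$
So $u_0$ is strict, with some constant $t$. For $0<\tau<1$ the $p$-homogeneous function
$$(1-\tau)|\xi|^p+\tau(1+t)|\xi_0|^p-|(1-\tau)\xi+\tau\xi_0|^p$$
is positive for $(\xi,\xi_0)\ne0$. Hence $(1-\tau)u+\tau u_0$ is strict for every $u\in\K_\mu$. Let $\tau\to0$.
\end{proof}

\section{A priori estimates and non density results}\label{S3}
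In the next two lemmas $A\ge1$, $\s\ge0$ is a compactly supported measure with $\|\s\|\le A$, and $Y=\n\Gamma\s$. The constants depend only on $N,s,p$ and $A$.

\begin{Lemma}\label{morrey}
If $|Y|^p\le A(\s+1)$ in $B_{1/A}(x)$, then $\s(B_r(x))\le Cr^{N-\g p'}$ for $0<r\le1$.
\end{Lemma}
\begin{proof}
Take $\phi\in C_c^\infty$ with $\phi\ge\one_{B_1}$. The field $\Psi=\n(-\Delta)^{s-1}\phi$ satisfies $-\dv\Psi=L\phi$ and $|\Psi(y)|\le C(1+|y|)^{-N-\g}$. Thus $\int\phi\,d\s=\int Y\cdot\Psi$. After translating and scaling,
$$\s(B_r(x))\le Cr^{N-\g}\sum_{k\ge0}2^{-k\g}\fint_{B_{2^kr}(x)}|Y|.$$
Let $T=\sup_{r_0\le r\le1}r^{\g p'-N}\s(B_r(x))$, which is finite. For $R\ge r_0$ we have
$$\fint_{B_R(x)}|Y|\le C\big(T^{1/p}R^{-\g/(p-1)}+1\big).$$
This follows from the hypothesis if $R\le1/A$, and from $\|\s\|\le A$ otherwise. As $\g p'-\g=\g/(p-1)$, we get $T\le C(T^{1/p}+1)$. Let $r_0\to0$.
\end{proof}

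For $s=1$ the next bound is of the type proved by Lions \cite{Li}. Nonlocal Liouville theorems related to the one in its proof can be found in \cite{BQT}.

\begin{Lemma}\label{univ}
Let $D$ be a bounded open set in which $\s$ has a locally bounded density, and let $d(x)=\dist(x,\partial D)$. Assume that $|Y|^p\le A(\s+1)$ in the $1/A$-neighborhood of $D$, and that
\begin{equation}\label{almost}
\big|\s-|Y|^p\big|\le A\big(1+|Y|^{p-1}+\Gamma\s\big)\quad\text{in }D.
\end{equation}
Then $|Y|^{p-1}\le C(1+d^{-\g})$ in $D$.
\end{Lemma}
\begin{proof}
Suppose not. Apply the doubling lemma \cite[Lemma 5.1]{PQS} to the continuous function $|Y|^{(p-1)/\g}$. We obtain $\s_k,D_k,x_k$ and $\ell=\ell_k\to0$ such that $B_{k\ell}(x_k)\subset D_k$,
$$|Y_k(x_k)|=\ell^{-\g/(p-1)},\qquad|Y_k|\le C\ell^{-\g/(p-1)}\ \text{ in }B_{k\ell}(x_k).$$
For $x\in B_{(k-1)\ell}(x_k)$, Lemma \ref{morrey} and the inequality $\Gamma\s_k\le C(I\s_k+A)$ give
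$$\Gamma\s_k(x)\le\fint_{B_\ell(x)}\Gamma\s_k+\ell\sup_{B_\ell(x)}|Y_k|\le C\ell^{-\g/(p-1)}.$$
Put $\tilde\s_k(y)=\ell^{\g p'}\s_k(x_k+\ell y)$ and $\tilde Y_k=\n\Gamma\tilde\s_k$. Then $|\tilde Y_k(0)|=1$. In $B_{k-1}$ we have $|\tilde Y_k|\le C$ and, by \eqref{almost}, $\tilde\s_k=|\tilde Y_k|^p+o(1)$. By Lemma \ref{morrey}, the part of $\tilde\s_k$ outside $B_R(y)$ contributes at most $CR^{-\g/(p-1)}+o(1)$ to $\tilde Y_k(y)$. Hence a subsequence converges locally uniformly to a bounded field $Y\ne0$ with
\begin{equation}\label{limit}
Y=\n\Gamma[|Y|^p],\qquad\int_{B_R(y)}|Y|^p\le CR^{N-\g p'}\quad\text{for all }y,R.
\end{equation}
Here $\n\Gamma$ denotes convolution with the gradient of the kernel.

The same compactness applies to the translates of $Y$, so we may assume that $|Y|$ attains its supremum at $0$. Let $e=Y(0)/|Y(0)|$ and $z=Y\cdot e$. Then $z$ has a global maximum at $0$. We have $LY=\n|Y|^p$, and each use of the Schauder estimates gains $\g$ derivatives, until $Y\in C^{2s+\e}$. As $Y$ is curl free,
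$$Lz=p|Y|^{p-2}Y\cdot\n z$$
pointwise. By the strong maximum principle $z$ is a positive constant, which contradicts \eqref{limit}.
\end{proof}

\begin{Corollary}\label{compact}
Let $f$ be bounded. Let $u\in X\cap C^1(\Om_0)$ satisfy $Lu=|\n u|^p+g$ with $0\le g\le Vu+\mu f$. On each compact subset of $\Om_0$, $Z[u]$ is bounded in terms of the data and of an upper bound for $\|u\|_{L^1}$. Families of such functions that are bounded in $L^1$ are precompact in $C^1_{loc}(\Om_0)$.
\end{Corollary}
\begin{proof}
Take $D\Subset S\Subset\Om_0$. By (G2), Lemma \ref{univ} applies to $\s=\one_SLu$. Thus $\n u$, $u$ and $Lu$ are locally bounded, and (G2) gives local $C^{1,\e}$ bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1) and Theorem \ref{T3}(2)]
By Proposition \ref{strict}, a closed subset of $\K_\mu$ consisting of solutions is nowhere dense. If $p<p_*$, (G1) shows that the defect of a limit of solutions is supported at $0$, and vanishes if $\lambda=0$. By Lemma \ref{basic}, $\So_\mu$ is closed. Likewise, Corollary \ref{compact} and Lemma \ref{basic} show that $\So_\mu\cap C^1(\Om_0)$ is closed if $p\ge p_*$ and $f$ is bounded.

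It remains to show that a solution $u\in W^{1,q}_{loc}(\Om_0)$, with $q\ge q_*$ and $q>p_*$, is $C^1$. The function $b=1+|\n u|^{p-1}$ lies in $L^{N/\g}_{loc}(\Om_0)$, and locally $Lu\le C(bZ[u]+1)$. Let $B\Subset\Om_0$ be a small ball and $0\le\phi\in C_c^\infty(B)$. From (G2) and $|\phi(x)-\phi(y)|\le C_\phi|x-y|$ we get
$$\phi Z[u]\le CI\big[b\,\phi Z[u]\big]+C_\phi(1+u)\quad\text{in }B.$$
Let $q\le r<\infty$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, the operator $v\mapsto CI[\one_Bbv]$ has norm at most $\frac12$ on $L^q(B)$ and on $L^r(B)$ if $B$ is small. Summing the Neumann series, we see that $u\in L^r_{loc}$ implies $\n u\in L^r_{loc}$. Iterating with the Sobolev embedding gives $Lu\in L^r_{loc}(\Om_0)$ for all $r<\infty$. Hence $u\in C^1(\Om_0)$.
\end{proof}

\section{Existence and non existence: the exact threshold}\label{S4}
In this section $s<1$, $p<2s$ and $f$ is bounded. Let
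$$\kappa(x)=a_{N,s}\int_{\R^N\setminus\Om}|x-y|^{-N-2s}dy\simeq\delta(x)^{-2s}.$$
One has $G\kappa=1$ in $\Om$ (see \cite{Bo}), so $\int_\Om Lu=\int_\Om\kappa u$ for $u\in X$. A \emph{local supersolution} is a non-negative $u\in L^1(\Om)\cap W^{1,p}_{loc}(\Om)$ with $Vu\in L^1$ and $Lu\ge F(u)$ in the sense of distributions in $\Om$.

\begin{Lemma}\label{comp}
Let $D\subset\Om$ be open, with $\Om\setminus D$ compact. Let $v\in C_0(\Om)\cap C^1(\Om)$ and $0\le u\in L^1(\Om)\cap W^{1,p}_{loc}(\Om)$. If $Lv-|\n v|^p\le Lu-|\n u|^p$ in $D$, and $v\le u$ near $\Om\setminus D$, then $v\le u$.
\end{Lemma}
\begin{proof}
Otherwise, for large $n$, the function $w_n=\eta_n*(v-u)$ has a maximum $w_n(x_n)\ge\e>0$, with $x_n$ in a fixed compact subset of $D$. Since $w_n$ vanishes outside a fixed ball, $Lw_n(x_n)\ge c\e$. But Jensen's inequality and $\n w_n(x_n)=0$ give
$$Lw_n(x_n)\le\big(\eta_n*|\n v|^p-|\eta_n*\n v|^p\big)(x_n)\to0.\qedhere$$
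\end{proof}

We next build barriers. The function $\phi=G1$ satisfies $\phi\simeq\delta^s$ and $|\n\phi|\le C\phi/\delta$, see \cite{RS}. Fix $\beta\in(\g/s,1)$ and let
$$g_K=\Phi(\phi),\qquad\Phi(r)=\e\log(1+Kr^\beta).$$
The function $\Phi$ is concave and $r\Phi'\le\beta\min\{\e,\Phi\}$. Hence
$$Lg_K\ge\kappa\big(\Phi(\phi)-\phi\,\Phi'(\phi)\big)\ge(1-\beta)\kappa g_K,\qquad|\n g_K|^p\le C\e^{p-1}\delta^{-p}g_K.$$
We can therefore fix $\e$ and $c_0>0$ so that, for all $K>0$,
\begin{equation}\label{barrier}
Lg_K\ge|\n g_K|^p+c_0\kappa g_K,\qquad\int_\Om\kappa g_K<\infty.
\end{equation}
Moreover $\inf_\Om\kappa g_K\to\infty$ as $K\to\infty$.

\begin{Lemma}\label{bdd}
For every bounded $g\ge0$ there is $v\in X\cap C_0(\Om)\cap C^1(\Om)$ with $Lv=|\n v|^p+g$.
\end{Lemma}
\begin{proof}
By (G1) and Schauder's theorem there is $v_m=G[\min\{|\n v_m|^p,m\}+g]$. Lemma \ref{comp} gives $0\le v_m\le g_K$, with $K$ independent of $m$. We use the interior estimate
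$$|\n v(x)|\le C\big(r^{-1}\|v\|_\infty+r^\g\|Lv\|_{L^\infty(B_r(x))}\big)$$
with $r=\tau\delta(x)$, $\tau\le\frac12$. It shows that $T=\sup\delta|\n v_m|$ is finite and that $T\le C/\tau+C\tau^\g(T^p+1)$. If $T\ge4C$, take $\tau=2C/T$. Since $p-\g<1$, this bounds $T$ independently of $m$. So a subsequence converges in $C^1_{loc}(\Om)$. The limit lies in $X$, because $\|Lv_m\|\le\int\kappa g_K$.
\end{proof}

\begin{Proposition}\label{minimal}
Let $\lambda>0$. If a local supersolution exists, then there is $\underline u\in\So_\mu\cap C^1(\Om_0)$ which lies below every local supersolution.
\end{Proposition}
\begin{proof}
Let $u_0=0$, and use Lemma \ref{bdd} to solve
$$Lu_n=|\n u_n|^p+\min\{V,n\}u_{n-1}+\mu f.$$
By Lemma \ref{comp} the sequence increases and stays below every local supersolution. By Corollary \ref{compact} it converges in $C^1_{loc}(\Om_0)$ to some $\underline u$.

Choose $D=\{\delta<d\}$ with $0\notin\overline D$ and $2V\le c_0\kappa$ in $D$. Let $\chi$ be a cut-off equal to $1$ near $0$ and to $0$ near $\overline D$. The functions $v_n=(1-\chi)u_n$ are uniformly bounded in $\{\delta\ge d/2\}$ and satisfy
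$$Lv_n\le|\n v_n|^p+Vv_{n-1}+C\quad\text{in }D.$$
By \eqref{barrier}, Lemma \ref{comp} and induction, $v_n\le g_K$ for a fixed large $K$. Hence $\|Lu_n\|=\int\kappa u_n$ is bounded, and $\underline u\in\K_\mu$ by Fatou's lemma. Its defect is supported at $0$, so it vanishes by Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\mathcal A(\varphi,J)=L\varphi+\dv J-V\varphi$, and let $\mu_1$ be the infimum in \eqref{formula}.

\textbf{Step 1: $\mu^*\le\mu_1<\infty$.} Testing a supersolution $u$ with $\varphi$ and using Young's inequality, we get
$$\mu\int f\varphi\le\int u\,\mathcal A(\varphi,J)+\int\big(J\cdot\n u-\varphi|\n u|^p\big)\le\int u\,\mathcal A(\varphi,J)+\mathcal E(\varphi,J).$$
So $\mu^*\le\mu_1$.

Take $0\le\varphi_0\in C_c^\infty(\Om_0)$, not zero, supported where $V>\kappa$. The smooth function $\rho=L\varphi_0-V\varphi_0$ is negative outside $\supp\varphi_0$, and $\int_\Om\rho=\int(\kappa-V)\varphi_0<0$. So there are $c>0$ and a cut-off $\psi\in C_c^\infty(\Om)$, equal to $1$ near $\supp\varphi_0$, with $\int\psi(\rho+c)=0$. As $\Om$ is connected, $-\psi(\rho+c)=\dv J$ for some $J\in C_c^\infty(\Om;\R^N)$. Then
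$$\rho+\dv J=(1-\psi)\rho-c\psi<0\quad\text{on }\overline\Om.$$
Adding to $\varphi_0$ a small multiple of a cut-off with large support, we obtain a test pair with
\begin{equation}\label{slater}
\sup_{\Om_0}\mathcal A(\varphi,J)<0,\qquad\int f\varphi>0.
\end{equation}
Hence $\mu_1<\infty$.

\textbf{Step 2: existence for $0<\mu\le\mu_1$.} For $h\in C(\overline\Om)$ define
$$\pi(h)=\inf\Big\{\mathcal E(\varphi,J)-\mu\int f\varphi:\ \mathcal A(\varphi,J)+h\le0\text{ in }\Om_0\Big\}.$$
The test pairs form a convex cone on which $\mathcal E$ is sublinear. We have $\pi<\infty$ by \eqref{slater}, and $\pi(0)=0$ since $\mu\le\mu_1$. So $\pi$ is finite and sublinear, and $\pi(h)\le0$ for $h\le0$. The Hahn--Banach theorem gives a measure $u\ge0$ on $\overline\Om$ with $\int h\,du\le\pi(h)$.

Take $h=\min\{V,n\}\varphi-L\varphi-\dv J$. Since $h\ge0$ on $\partial\Om$, we may restrict $u$ to $\Om$, and then
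$$\int_\Om L\varphi\,du\ge\int_\Om\big(\min\{V,n\}\varphi-\dv J\big)du+\mu\int f\varphi-\mathcal E(\varphi,J).$$
With $J=0$ this gives $Lu\ge0$. So $u$ is locally a potential plus an $L$-harmonic function, and $u\in L^1(\Om)\cap W^{1,1}_{loc}(\Om)$. Letting $n\to\infty$ and taking the supremum over $J$, we find that $u$ is a local supersolution. Proposition \ref{minimal} gives the minimal solution. In particular $\mu^*=\mu_1$.

\textbf{Step 3: uniqueness at $\mu^*$.} Suppose that $\K_{\mu^*}$ has two elements, and let $u$ be their mean. By strict convexity, $\nu_u\ge a\one_E$ for some $a>0$ and some compact $E$ with $|E|>0$. Let $c$ and $U$ be as in Lemma \ref{spread}. Fix $K$ with $Kc\ge2\mu^*\|f\|_\infty$. As $p<2s$, we can take $\Lambda$ so large that $K^p|\n U|^p\le K\Lambda U^{1/2}$. The function $v=(1-\e)u-\e KU$ satisfies
$$|\n v|^p\le(1-\e)|\n u|^p+\e K^p|\n U|^p.$$
Hence, for small $\e$,
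$$Lv-Vv_+-|\n v|^p\ge(1-\e)(\mu^*f+a\one_E)-\e K\Lambda\one_E+\e Kc\ge(1+\e)\mu^*f.$$
This contradicts the definition of $\mu^*$.
\end{proof}

\section{Density result}\label{S5}
We return to $\frac12<s\le1$ and a general measure $f$, and we assume $p\ge p_*$. Write $\nu_u=\nu^{ac}_u+\nu^{sing}_u$ for the Lebesgue decomposition.

\subsection{The singular part of the defect}
Inequalities such as \eqref{mv} below go back to Maz'ya and Verbitsky \cite{MV}.

\begin{Lemma}\label{sing}
Let $u$ be strict and $\e>0$. Then $u$ is a limit of strict supersolutions $v$ with $\|\nu_v^{sing}\|\le\e$.
\end{Lemma}
\begin{proof}
Let $\nu_u\ge t(1+|\n u|^p)$. We may assume that $\|\nu_u^{sing}\|>\e$. As there is no atom at $0$, some compact Lebesgue null set $A_0\subset\Om_0$ carries all of $\nu_u^{sing}$ but a mass $\e/2$. Put $\nu_0=\one_{A_0}\nu_u$ and
$$b^0_r=(I\nu_0)^{p-1}\one_{\{\dist(\cdot,A_0)<r\}}.$$
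By Lemma \ref{basic},
$$\int Ib_r^0\,d\nu_0=\int_{\{\dist(\cdot,A_0)<r\}}(I\nu_0)^p$$
is finite and tends to $0$ with $r$. Fix $r_0$ with $S=\{\dist(\cdot,A_0)\le r_0\}\subset\Om_0$. By Egorov's theorem there is a compact $A\subset A_0$, with $\nu_0(A_0\setminus A)\le\e/2$, on which $Ib^0_{r_0}$ is bounded and $Ib^0_r\to0$ uniformly. Put
$$\nu'=\one_A\nu_u,\qquad z=I\nu',\qquad A_r=\{\dist(\cdot,A)<r\},\qquad b_r=z^{p-1}\one_{A_r}\le b_r^0.$$

We claim that $\sup_{\R^N}Ib_r\le C\sup_AIb_r$. Given $x$, let $x^*\in A$ be a nearest point and $d=|x-x^*|$. If $|y-x|\ge d/2$, then $|y-x^*|\le3|y-x|$. If $|y-x|<d/2$, then $y^*=y-x+x^*$ is closer to $A$ than $y$ is, and $|y^*-\xi|\le3|y-\xi|$ for $\xi\in A$. So $b_r(y)\le Cb_r(y^*)$. Together these give $Ib_r(x)\le CIb_r(x^*)$, which is the claim.

The kernel $k(x)=|x|^{\g-N}$ satisfies $k(x-y)k(y-\xi)\le2^Nk(x-\xi)\big(k(x-y)+k(y-\xi)\big)$. Integrating against $b_r(y)\,dy\,d\nu'(\xi)$, we obtain
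\begin{equation}\label{mv}
I[z^p\one_{A_r}]\le\omega(r)z,\qquad\omega(r_0)<\infty,\qquad\lim_{r\to0}\omega(r)=0.
\end{equation}

With $P$ as in Lemma \ref{loc}, define
$$\s=Kz^p\big(\one_{A_r}+\tau^p\one_{A_{r_0}}\big),\qquad\zeta=\eta_n*\nu'-\nu'+\s,\qquad w=P\zeta.$$
Given $K$, \eqref{mv} yields $I\s\le\tau z$ if first $\tau$ and then $r$ are small. Also $I[\eta_n*\nu']\le Cz$, and $z$ is bounded below on $\Om$. So Lemma \ref{loc}(a) gives, for large $n$,
$$Z[w]\le C_1z\,(\one_{A_r}+\tau),$$
with $C_1$ independent of $K,\tau,r,n$. Let $C$ be the constant in \eqref{young} for the parameter $t/4$, and choose $K=C(2C_1)^p$. Then $CZ[w]^p\le\s$ in $A_{r_0}$, and $Z[w]=O(\tau)$ elsewhere.

Now let $\tau,r\to0$ and $n\to\infty$ in the way just described. Then $\zeta\rightharpoonup0$, so $v=u+w\to u$ in $X$. Moreover
$$\nu_v\ge\nu_u-\nu'-\tfrac t4(1+|\n u|^p)+|\n w|^p-o(1).$$
Since $\nu'$ is singular, $v$ is strict, and $\nu_v^{sing}=\nu_u^{sing}-\nu'$.
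\end{proof}

\subsection{Concentration}
The point of the next lemma is that its constant does not depend on how strict $u$ is.

\begin{Lemma}\label{conc}
There is $c_*=c_*(N,s,p)\in(0,1)$ such that every strict $u$ is a limit of strict supersolutions $v$ with $\D(v)\le\D(u)-c_*\|\nu_u^{ac}\|$.
\end{Lemma}
\begin{proof}
Let $\nu_u\ge t(1+|\n u|^p)$. We will choose, in this order, constants
$$K_0,\ \e_0,\ K_1,\ \e_1,\ R,\ K_2,$$
and then let $h\to0$. The first two depend only on $N,s,p$.

\textbf{Step 1: the centers.} Let $E=\{|\n u|>R\}$. By the maximal theorem, if $R$ is large there is a compact set $A\subset\Om_0\cap\{\M\one_E\le\e_1\}$ on which $\nu^{ac}_u$ is bounded and which carries half of its mass. Put $g=\frac14\one_A\nu_u^{ac}$. Divide the cubes of a grid of side $h$ into $2^N$ classes according to parity, and select a class on which $g$ has the largest mass. Let $Q_j$ be the cubes of that class with $m_j=\int_{Q_j}g>0$, and pick $a_j\in A\cap Q_j$. Then
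$$|a_i-a_j|\ge h,\qquad m_j\le\|g\|_\infty h^N,\qquad\sum_jm_j\ge2^{-N-3}\|\nu_u^{ac}\|.$$

\textbf{Step 2: the profiles.} We drop the index $j$ and take $a$ as origin of coordinates. Put
$$B=B_{h/4},\qquad z(x)=m(\rho+|x|)^{\g-N}.$$
For $\rho=h/16$ we have $\int_Bz^p\le C\|g\|_\infty^{p-1}h^{\g p}m$. Because $p\ge p_*$, $\int_Bz^p\to\infty$ as $\rho\to0$. So for small $h$ we can choose $\rho<h/16$ with
\begin{equation}\label{rho}
\int_Bz^p=\e_0m,\qquad\text{and then}\qquad\int_{B\setminus B_{2\rho}}z^p\ge c\,\e_0m.
\end{equation}

Suppose that $0\le\omega\le m'(\rho+|x|)^{-N}$ and $\int\omega\le\e m'$, with $\e\le1$. Splitting the integral at $|x-y|=\frac12\e^{1/N}(\rho+|x|)$ gives
\begin{equation}\label{radial}
I\omega(x)\le C\e^{\g/N}m'(\rho+|x|)^{\g-N}.
\end{equation}
For $q=1$ and $q=p$, radial monotonicity gives $z^q\le C(\rho+|x|)^{-N}\int_Bz^q$ in $B$. We have $\int_Bz\le Ch^\g m$. Also $\int_{B\cap E}z^p\le\e_1\int_Bz^p$, since $\M\one_E(a)\le\e_1$. By \eqref{radial},
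$$I[z^p\one_B]\le C\e_0z,\qquad I[z^p\one_{B\cap E}]\le C\e_0\e_1^{\g/N}z,\qquad I[z\one_B]\le Ch^\g z.$$
Define $\s=\s^0+\s^1$, where
$$\s^0=\frac m{|B_\rho|}\one_{B_\rho},\qquad\s^1=\big(K_0z^p+K_1z^p\one_E+K_2z\big)\one_B.$$
There are $0<c_1<C_1$, depending only on $N$ and $s$, such that $|\n\Gamma\s^0|\le C_1z$ everywhere and $|\n\Gamma\s^0|\ge2c_1z$ outside $B_{2\rho}$. Take $\e_0$, $\e_1$ and $h$ small in terms of $K_0$, $K_1$ and $K_2$ respectively, so that $\|\s^1\|\le m$, $I\s^1\le z$ and $|\n\Gamma\s^1|\le c_1z$. Then
\begin{equation}\label{profile}
|\n\Gamma\s|\le2C_1z,\qquad\Gamma\s\le Chz\ \text{ in }B_{h/2},\qquad|\n\Gamma\s|\ge c_1z\ \text{ outside }B_{2\rho}.
\end{equation}

\textbf{Step 3: the new supersolution.} Put
$$\tilde g=\sum_j\frac{\|\s_j\|}{m_j}\,g\one_{Q_j}\le\frac12\nu_u,\qquad\zeta=\sum_j\s_j-\tilde g,\qquad w=P\zeta,\qquad v=u+w,$$
where $P$ is defined on a fixed compact neighborhood of $A$. Then $\zeta\rightharpoonup0$ as $h\to0$, so $v\to u$ in $X$. Note that $z_j=O(h^\g)$ outside $B_j$. By Lemma \ref{loc}(b) and \eqref{profile}, $Z[w]=o(1)$ outside the balls $B_j$, while in $B_j$
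$$|\n w|\le2C_1z_j+o(1),\qquad V|w|\le z_j+o(1).$$
For $\xi,Y\in\R^N$ we have
$$|\xi+Y|^p-|\xi|^p+|Y|^p\le\begin{cases}\frac t4|\xi|^p+C_t|Y|^p&\text{always,}\\ C_p|Y|^p+C_pR^{p-1}|Y|&\text{if }|\xi|\le R.\end{cases}$$
We use the first bound on $E$ and the second off $E$. With
$$K_0=C_p(4C_1)^p,\qquad K_1=C_t(4C_1)^p,\qquad K_2=2C_1C_pR^{p-1}+1,$$
we obtain $F(v)-F(u)+|\n w|^p\le\sum_j\s_j+\frac t4|\n u|^p+o(1)$. Therefore
$$\nu_v\ge\tfrac12\nu_u-\tfrac t4|\n u|^p+|\n w|^p-o(1),$$
and $v$ is strict for small $h$.

Finally, $\n w$ is bounded in $L^p$ by \eqref{rho}, and tends to $0$ in $L^1$ by (G1). The Brezis--Lieb lemma \cite{BL} gives
$$\D(v)=\D(u)-\int|\n w|^p+o(1).$$
By \eqref{rho}, \eqref{profile} and Lemma \ref{loc}(b), $\int|\n w|^p\ge c\,\e_0\sum_jm_j-o(1)$ with $c=c(N,s,p)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Combine Lemmas \ref{sing} and \ref{conc} with the upper semicontinuity of $\D$. Every strict $u$ is then a limit of strict $v$ with $\D(v)\le(1-c_*/2)\D(u)$. By iteration and Proposition \ref{strict}, the open sets $\{\D<1/n\}$ are dense in $\K_\mu$. Their intersection is $\So_\mu$, and Baire's theorem applies.

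Fix a ball $B\Subset\Om_0$, $q>p$ and $n\ge1$. The set $\{u\in\K_\mu:\|\n u\|_{L^q(B)}\le n\}$ is closed. If its interior were not empty, it would contain a strict $u$ and solutions $u_k\to u$. Then $|\n u_k|^p\to|\n u|^p$ in $L^1(B)$, so $\nu_u(B)=0$, which is false.

Let $p\le2s$, and let $a$ be the center of $B$. Put $\zeta=|x-a|^{-2s}\one_B$. Then $P\zeta$ is unbounded above at $a$, and $Z[P\zeta]^p\le C|x-a|^{-p}\le C(\zeta+1)$. By \eqref{young}, $u+\e P\zeta\in\K_\mu$ if $u$ is strict and $\e$ is small. So the closed set $\{u\in\K_\mu:u\le n\text{ in }B\}$ has empty interior too. Countably many choices of $B,q,n$ finish the proof.
\end{proof}

\section{Density of solutions with isolated singularities}\label{S6}
Here $p\ge p_*$ and $f$ is bounded. Write $\Om_0=\bigcup_{k\ge1}W_k$, where the $W_k$ are closed cubes with disjoint interiors, and the dilates $5W_k\subset\Om_0$ are locally finite and have bounded overlap. Let $\psi_k$ be a smooth partition of unity, with $\psi_k$ supported in the interior of $2W_k$. Let $P_k$ be the operator of Lemma \ref{loc} for $S=3W_k$, with a cut-off supported in $5W_k$.

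\begin{Proposition}\label{smooth}
Every strict $u$ is a limit of functions $\bar u\in\K_\mu$ such that $L\bar u\in L^\infty_{loc}(\Om_0)$ and $\nu_{\bar u}\ge t$ for some $t>0$.
\end{Proposition}
\begin{proof}
Let $\nu_u\ge4t(1+|\n u|^p)$. We use the Morrey norms
$$[g]_\beta=\sup_{x,\ r\le1}r^\beta\fint_{B_r(x)}|g|.$$
By Lemma \ref{morrey} and (G2), $\fint_{B_r}|\n u|^p\le Cr^{-\g p'}$ locally in $\Om$. By the H\"older and Poincar\'e inequalities, there is $\beta_0<\g p'$ such that $|\n u|$ and $u^p$, restricted to compact sets, have finite norm $[\cdot]_{\beta_0}$. Fix $\beta$ with $\max\{\beta_0,\g\}<\beta<\g p'$.

\textbf{Step 1: mollification.} Put $u_k=\eta_{n_k}*u$, $v_k=u_k-u$ and
$$\tilde u=\sum_k\psi_ku_k=u+\sum_k\psi_kv_k.$$
We have $L(\psi_kv_k)=\psi_kLv_k+R_k$, where
$$R_k=v_kL\psi_k-a_{N,s}\int\frac{(\psi_k(x)-\psi_k(y))(v_k(x)-v_k(y))}{|x-y|^{N+2s}}\,dy.$$
For $s=1$ the last term is replaced by $-2\n\psi_k\cdot\n v_k$. As $n_k\to\infty$, $v_k\to0$ in $W^{1,p}(\R^N)$. So $R_k\to0$ in $L^1(\Om)$ and uniformly outside $2W_k$. The part of the integral with $|x-y|$ small is dominated by the convolution of $|\n v_k|$ with an integrable kernel. So $[R_k\one_{2W_k}]_{\beta_0}$ stays bounded.

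For large $n_k$ the series $\sum\|L(\psi_kv_k)\|$ converges, $\tilde u\in X$, and $\|\tilde u-u\|_X$ is as small as we wish. Jensen's and Young's inequalities give
\begin{equation}\label{errors}
L\tilde u\ge F(\tilde u)+3t(1+|\n\tilde u|^p)-\sum_kE_k,
\end{equation}
where
$$E_k=\Big(|R_k|+C|v_k\n\psi_k|^p+\big|\eta_{n_k}*(Vu+\mu f)-Vu_k-\mu f\big|\Big)\one_{2W_k}.$$
As $n_k\to\infty$, $E_k\to0$ in $L^1$ with $[E_k]_{\beta_0}$ bounded, hence $[E_k]_\beta\to0$. We may therefore assume $[E_k]_\beta\le\e_k$ for any prescribed $\e_k>0$.

Since $\tilde u$ is smooth in $\Om_0$, the function $E=\big(F(\tilde u)+3t(1+|\n\tilde u|^p)-L\tilde u\big)_+$ is locally bounded there. Replacing $E_k$ by $\min\{E,E_k\}$ preserves \eqref{errors} and makes each $E_k$ bounded.

\textbf{Step 2: absorption of the errors.} The number $a=p(1-\g/\beta)$ lies in $(0,1)$. Put
$$H_k=1+\M(E_k/\e_k),\qquad\zeta_k=E_k+\e_kH_k^a\one_{3W_k},\qquad w_k=P_k\zeta_k.$$
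By the theorem of Coifman and Rochberg \cite{CR}, $\M(H_k^a)\le CH_k^a$. With the weak type bound for $\M$, this gives $\fint_{B_r}H_k^a\le C\inf_{B_r}H_k^a\le Cr^{-\beta}$ for $r\le1$. So $[\zeta_k]_\beta\le C\e_k$ and $\M\zeta_k\le C\e_kH_k$. As in Hedberg's inequality \cite{AH},
$$I\zeta_k\le C\e_k\big(r^\g H_k+r^{\g-\beta}\big)\quad\text{for }r\le1.$$
The choice $r=H_k^{-1/\beta}$ yields $Z[w_k]^p\le C_k\e_k^pH_k^a$. Moreover $H_k\le C_k$ outside $3W_k$, and $|Lw_k-\zeta_k|\le C_k\e_k$.

Let $\bar u=\tilde u+\sum w_k$. By Young's inequality and the bounded overlap,
$$F(\bar u)\le F(\tilde u)+t(1+|\n\tilde u|^p)+\sum_kC_k\e_k^pH_k^a.$$
None of the constants $C_k$ depends on the $n_j$ or the $\e_j$. Choose $\e_k$ so that $C_k\e_k^{p-1}\le1$ and $\sum C_k\e_k$ is small. Then $\bar u$ is close to $u$ in $X$, $L\bar u\ge F(\bar u)+t$, and $L\bar u$ is locally bounded in $\Om_0$.
\end{proof}

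\begin{proof}[Proof of Theorem \ref{T3}(1)]
By Propositions \ref{strict} and \ref{smooth}, it is enough to approximate within $\e$ a function $\bar u$ as in Proposition \ref{smooth}. Note that $\bar u\in C^1(\Om_0)$. We will keep the mass of $L\bar u$ in each small cell, and solve the equation exactly except for a source that shrinks to the center of the cell.

\textbf{Step 1: the cells.} Put $g=L\bar u+t\ge F(\bar u)+2t$. Let $M_k\ge1$ bound $g$, $V$ and $Z[\bar u]$ on $W_k$. Choose $\e_k\in(0,1)$ such that $F(\bar u+w)\le F(\bar u)+t/4$ at the points of $W_k$ where $Z[w]\le2\e_k$. Divide $W_k$ into closed cubes $Q$ of side $h_k\le1$. Let $a_Q$ be the center of $Q$, $B_Q=\overline B_{h_k/4}(a_Q)$ and $m_Q=\int_Qg$.

Let $\Sigma$ be the set of measures $\s=\sum_Q\s_Q$, where $\s_Q\ge0$ is supported in $Q$, has mass $m_Q$, and satisfies $\s_Q\le M_k$ outside $B_Q$. It is convex, and compact in the product of the weak topologies. For $\s\in\Sigma$ put
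$$u_\s=\bar u+\sum_kP_k\big[(\s-g)\one_{W_k}\big].$$
As $h_k\to0$, we have $(\s-g)\one_{W_k}\rightharpoonup0$ for any choice of $\s$. So by Lemma \ref{loc}, if the $h_k$ are small enough, every $\s\in\Sigma$ satisfies
$$\|u_\s-\bar u\|_X\le\e,\qquad Lu_\s=\s-t+e_\s,\quad|e_\s|\le t/2,$$
and
$$Z[u_\s-\bar u-\Gamma\s_Q]\le\e_k\quad\text{in each }Q\subset W_k.$$
We also take the $h_k$ so small that the series for $u_\s$ and $e_\s$ converge uniformly in $\s$. Then $\s\mapsto u_\s\in X$ and $\s\mapsto e_\s\in L^\infty$ are continuous. One more smallness condition on $h_k$, depending only on $M_k$ and $\e_k$, appears in Step 3.

Set $\Phi_\s=F(u_\s)+t-e_\s\ge t/2$. Then $Lu_\s-F(u_\s)=\s-\Phi_\s$, and
\begin{equation}\label{gap}
\Phi_\s\le g-t/4\quad\text{at the points of $Q$ where }Z[\Gamma\s_Q]\le\e_k.
\end{equation}

\textbf{Step 2: a fixed point.} Fix $0<r<\frac1{16}$ and numbers $\Lambda_k\ge M_k$. Let $\varrho_Q$ be the uniform probability density on $B_{rh_k}(a_Q)$. Let $c_Q=\Lambda_k$ on $B_Q$ and $c_Q=M_k$ on $Q\setminus B_Q$. The set
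$$\Sigma_r=\{\s\in\Sigma:\ \s_Q\le c_Q+m_Q\varrho_Q\text{ for all }Q\}$$
is compact and convex, and it contains $g$. Define $T:\Sigma_r\to\Sigma_r$ by $(T\s)_Q=\theta_Q\Phi_\s\one_Q+\alpha_Q\varrho_Q$, where
$$\theta_Q=\min\Big\{1,\ \|\Phi_\s/c_Q\|_{L^\infty(Q)}^{-1},\ \frac{m_Q}{\int_Q\Phi_\s}\Big\},\qquad\alpha_Q=m_Q-\theta_Q\int_Q\Phi_\s\ge0.$$
On $\Sigma_r$ the densities are locally uniformly bounded, so $\s\mapsto u_\s$ is continuous into $C^1(Q)$. Hence $T$ is continuous, and by the Schauder--Tychonoff theorem it has a fixed point $\s$.

\textbf{Step 3: $\theta_Q=1$.} Fix $Q\subset W_k$, write $h,\theta,\alpha,a$ for $h_k,\theta_Q,\alpha_Q,a_Q$, and let $Y=\n\Gamma\s_Q$. In $Q$,
$$\s_Q=\theta\big(|Y+b|^p+\Psi\big)+\alpha\varrho_Q,\qquad|b|\le C,\quad0\le\Psi\le C(1+\Gamma\s_Q).$$
Outside $Q$ we have $|Y|\le C$. Here and below $C$ depends only on $N,s,p$ and $M_k$, unless we say otherwise. Lemma \ref{univ} therefore applies to $\theta^{1/(p-1)}\s_Q$ in three situations:
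\begin{enumerate}
\item[(i)] $D=\operatorname{int}Q\setminus\overline B_{rh}(a)$;
\item[(ii)] $D=\operatorname{int}Q$, if $\alpha=0$;
\item[(iii)] $D=\operatorname{int}Q$, with constants that also depend on $r$, since $\alpha\varrho_Q\le Cr^{-N}$.
\end{enumerate}
In each of them $\theta|Y|^{p-1}\le Cd^{-\g}$ in $D$, and so
$$\s_Q\le C\big(1+d^{-\g}I\s_Q\big)\ \text{ in }D,\qquad\|\s_Q\|\le M_kh^N.$$
Rescale $Q$ to a unit cube. The operator $I$ maps $L^{q_1}$ into $L^{q_2}$ locally whenever $1/q_1-1/q_2<\g/N$. Finitely many uses of this linear inequality therefore give
\begin{equation}\label{sup}
\s_Q\le C\quad\text{in }\{x\in D:\ d(x)\ge h/16\}.
\end{equation}
The constant does not depend on $h$, $\theta$ or $\Lambda_k$.

By (i), $\s_Q\le C$ outside $B_{h/8}(a)$. Hence $Z[\Gamma\s_Q]\le Ch^\g\le\e_k$ in $Q\setminus B_Q$, if $h_k$ was chosen small. By \eqref{gap}, $\Phi_\s\le M_k-t/4$ there.

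If $\alpha=0$, then (ii) gives $\s_Q\le C$ in all of $Q$. In the same way $\Phi_\s\le g-t/4$ in $Q$, and this forces $\alpha>0$. So $\alpha>0$ in every case.

By (iii), $\theta\Phi_\s\le\s_Q\le C(M_k,r)$ in $B_Q$. We choose $\Lambda_k\ge2C(M_k,r)$.

Thus $\theta\|\Phi_\s/c_Q\|_\infty<1$ and $\theta\int_Q\Phi_\s<m_Q$. By its definition, $\theta=1$.

\textbf{Step 4: the limit $r\to0$.} We have found $u_r=u_\s\in\K_\mu$ with defect $\sum_Q\alpha_Q\varrho_Q$. By case (i) of Step 3,
$$|\n u_r(x)|\le C_k|x-a_Q|^{-\g/(p-1)}\quad\text{in }Q\setminus B_{2rh_k}(a_Q),$$
with $C_k$ independent of $r$. Since $\Sigma$ is compact, a sequence $u_r$ with $r\to0$ converges to some $v\in\K_\mu$, and $\|v-\bar u\|_X\le\e$. By (G1), $v$ obeys the same gradient bound in $Q\setminus\{a_Q\}$. By dominated convergence, $\nu_v$ is carried by the countable set formed by $0$ and the points $a_Q$. But $Lv$ has no atoms, by Lemma \ref{basic}. Hence $v\in\So_\mu$.

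Away from those points $Lv$ is locally bounded, so $v$ is $C^1$ there. As $\g/(p-1)=N/q_*$, the proof is complete.
\end{proof}

\end{document}
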